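\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\K}{\mathsf{K}}
\newcommand{\NExt}{\mathop{\mathsf{NExt}}}
\newcommand{\Log}{\mathop{\mathsf{Log}}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dia}{\Diamond}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\up}{{\uparrow}}
\newcommand{\emp}{\emptyset}
\newcommand{\dif}{\mathsf{diff}}
\renewcommand{\phi}{\varphi}

\title{Every Logic in Its Place: Definability in the Lattice of\\ Modal Logics via the Stitching Construction}
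\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a relation on normal modal logics is first-order definable in the lattice $\NExt\K$ if and only if it is definable in second-order arithmetic. This solves the Tarski--McKenzie definability problem for modal logics. The proof rests on the Stitching Construction, which recovers an arbitrary logic, Kripke complete or not, from logics of finite cycle-free frames by operations definable in the lattice. It follows that every finitely axiomatizable logic is definable from inclusion alone, as are finite axiomatizability, decidability, the finite model property, and interpolation. Kripke completeness is not.
\end{abstract}

\section{Introduction}

A normal modal logic $L$ is \emph{definable} in the lattice $\NExt\K$ of all normal modal logics if $L$ is the only element satisfying some first-order formula whose sole non-logical symbol is $\subseteq$. Definable classes of logics and definable relations between logics are understood in the same way. Such a formula has no access to axioms, frames, or algebras. Thus, to ask what is definable is to ask how much of a logic can be read off from its position among the other logics.

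This problem goes back to Tarski \cite{Tarski} and McKenzie \cite{McKenzie}, who raised it for lattices of equational theories. For the lattice of all equational theories of a given type, Je\v{z}ek \cite{Jezek} proved that the class of finitely based theories is definable and that each of its members is definable up to automorphisms. These results do not pass to the theories extending a given one. For semigroups, Je\v{z}ek and McKenzie \cite{JM93} conjectured that every finitely based variety is definable up to duality, and proved this for the locally finite ones. In modal logic, the main positive information comes from Blok \cite{Blok78}, whose description of the splittings of $\NExt\K$ shows that the logics of finite rooted cycle-free frames form a definable class. Away from splittings, his results point the other way. Every consistent logic that is not a union-splitting shares its Kripke frames with continuum many logics \cite{Blok78}, and even an immediate predecessor of a tabular logic need not be tabular \cite{Blok80}. Wolter \cite{Wolter} summed up the resulting impression by saying that interesting logics cannot be told apart by their position in the lattice. Kracht \cite{Kracht} studied the weaker notion of invariance under automorphisms. He showed that the automorphisms of $\NExt\mathsf{S4}$ fix all logics of finite codimension, and conjectured that $\NExt\K$ has no non-trivial automorphism (see also \cite{Soncodi}). To our knowledge, it has remained open whether all finitely axiomatizable logics are definable in $\NExt\K$, and whether the classes of finitely axiomatizable logics and of logics with the finite model property (the \emph{fmp}) are definable.

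In this paper, we determine all definable relations. If formulas are identified with their G\"odel numbers, a logic is a set of natural numbers, and every statement about $\NExt\K$ is a statement of second-order arithmetic. We prove the converse.

\begin{theorem}\label{thm:main}
A relation on $\NExt\K$ is definable in the lattice without parameters iff it is definable in second-order arithmetic without parameters.
\end{theorem}

The main difficulty is to reach arbitrary logics from the frames that the lattice is known to recognize. Reflexive logics have no cycle-free frames, and incomplete logics are not determined by any frames. We overcome this with the \emph{Stitching Construction}. A finitely generated modal algebra $\A$ gives a sequence of increasingly fine finite partitions. We stack the first few of them as the layers of a cycle-free frame and attach new points, the stitches, that connect the two finest layers. A single axiom then forces these two layers to behave as one copy of $\A$. This expresses the logic of $\A$ by a fixed lattice-theoretic formula in logics of cycle-free frames (Lemma~\ref{lem:stitch}). We then show that the lattice can identify each cycle-free frame and quantify over sets of them. The consequences include the following.
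\begin{enumerate}
\item Every recursively axiomatizable logic, for example $\mathsf{K4}$, $\mathsf{S4}$, or $\mathsf{GL}$, is definable.
\item Finite axiomatizability, decidability, tabularity, local tabularity, the fmp, and Craig interpolation are definable.
\item The first-order theory of $\NExt\K$ is recursively isomorphic to true second-order arithmetic.
\item Kripke completeness is not definable.
\end{enumerate}
Kracht's conjecture is a by-product of (1). As (4) shows, definability is a strictly stronger requirement than invariance under automorphisms.

Three ingredients have precedents. The layers are an algebraic form of Fine's normal forms \cite{Fine}. Reading a finite structure off an ordering by attaching labels to its points is a technique of Je\v{z}ek and McKenzie \cite{JM10}. Coding relations by parameters in order to interpret second-order arithmetic follows the pattern of Slaman and Woodin \cite{SW}.

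Section~\ref{sec:prelim} collects the known facts that we use. Section~\ref{sec:stitch} presents the Stitching Construction. Section~\ref{sec:order} shows that the ordering of finite rooted cycle-free frames has no non-trivial automorphism. In Section~\ref{sec:def}, we combine the two to prove Theorem~\ref{thm:main} and its consequences. Section~\ref{sec:concl} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{BRV,CZ}. A \emph{logic} is a normal modal logic in one modality. We take $\Dia$ as primitive and write $\Box^{\le m}\phi$ for $\phi\land\Box\phi\land\dots\land\Box^m\phi$. The logic of a modal algebra, a Kripke frame, or a class of frames $X$ is denoted by $\Log X$. In a frame $F$ with relation $R$, a point $x$ \emph{sees} $y$ if $xRy$, and \emph{reaches} $y$ if there is a path of length $\ge0$ from $x$ to $y$. We write $\up x$ for the set of points reached by $x$, and $F_x$ for the subframe on $\up x$. A \emph{dead end} is a point that sees nothing.

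\subsection{The lattice of logics}

The lattice $\NExt\K$, with meet $\cap$ and join $\oplus$, is algebraic and distributive. So, for logics $L$ and $L'$, there is a largest logic $M$ with $M\cap L\subseteq L'$, which we denote by $L\Rightarrow L'$. A consistent logic is \emph{irreducible} if it is not the meet of two strictly larger logics. By distributivity, an irreducible logic that contains a finite meet contains one of its terms. The first two items below are standard (see \cite{CZ}), and the third follows from J\'onsson's Lemma \cite{Jonsson}.

\begin{proposition}\label{prop:standard}\leavevmode
\begin{enumerate}
\item If $\theta\in L\oplus\psi$, then $\bigwedge_{l}\Box^{\le m}\psi^l\to\theta\in L$ for some $m$ and finitely many substitution instances $\psi^l$ of $\psi$.
\item If $\theta$ and $\beta$ have no variable in common, then $(\K\oplus\theta)\cap(\K\oplus\beta)$ is axiomatized by the formulas $\Box^m\theta\lor\Box^l\beta$ for $m,l\ge0$.
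\item Let $F$ and $G$ be finite rooted frames. Then $\Log F$ is irreducible, and $\Log F\subseteq\Log G$ iff $G$ is a p-morphic image of some $F_x$.
\end{enumerate}
\end{proposition}

\subsection{Cycle-free frames and splittings}

A frame is \emph{cycle-free} if no path of positive length returns to its starting point. Let $\PP$ be the set of finite rooted cycle-free frames, taken up to isomorphism and ordered by
\[G\le F\iff G\text{ is a p-morphic image of some }F_x.\]
Each element of $\PP$ has finitely many elements below it. Any finite subset has an upper bound, obtained by adding a root to a disjoint union.

A logic $L$ \emph{splits} $\NExt\K$ if there is a logic $L'\not\subseteq L$ such that every logic either contains $L'$ or is contained in $L$. The logic $L'$ is then unique and is called a \emph{splitting}. A join of splittings is a \emph{union-splitting}. We need two theorems of Blok \cite{Blok78} (see \cite[Section 10.5]{CZ}). Takahashi \cite{Takahashi} gives a proof of the second by the Subdivision Construction.

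\begin{theorem}\label{thm:blok}\leavevmode
\begin{enumerate}
\item A logic splits $\NExt\K$ iff it is $\Log F$ for some $F\in\PP$.
\item Every union-splitting in $\NExt\K$ has the fmp.
\end{enumerate}
\end{theorem}

We write $\K/F$ for the splitting associated with $\Log F$.

\subsection{Definability}

\emph{Second-order arithmetic} is the two-sorted structure $(\omega,\mathcal P(\omega),+,\cdot,\in)$. A relation is \emph{analytical} if it is definable in this structure without parameters, and \emph{arithmetical} if no set quantifiers are needed. Through a fixed G\"odel numbering, we regard logics as subsets of $\omega$. Being a logic is an arithmetical property.

From now on, \emph{definable} means first-order definable in $(\NExt\K,\subseteq)$ without parameters. The operations $\cap$, $\oplus$, and $\Rightarrow$ are definable, and so are the meet and the join of a definable family, uniformly in its parameters. We represent $F\in\PP$ by $\Log F$. By Proposition~\ref{prop:standard}(3) and Theorem~\ref{thm:blok}(1), the poset $\PP$ and the map $F\mapsto\K/F$ are then definable.

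\section{The Stitching Construction}\label{sec:stitch}

Throughout this section, $\A$ is a modal algebra with $k$ fixed generators, and $N=2^k+2$. Our aim is Lemma~\ref{lem:stitch}, which describes $\Log\A$ in terms of $\PP$.

\subsection{The layers}

Let $A_0$ be the Boolean subalgebra of $\A$ generated by the $k$ generators. Let $A_{j+1}$ be the Boolean subalgebra generated by $A_j\cup\{\Dia c:c\in A_j\}$. Each $A_j$ is finite, and $\A$ is their union. \emph{Layer $j$} consists of the pairs $(j,a)$, where $a$ is an atom of $A_j$. We let $(j+1,a)$ see $(j,b)$ iff $a\le\Dia b$, and add no other edges. Since $\Dia$ is additive and $a$ is an atom of $A_{j+1}$, for every $c\in A_j$ we have
\begin{equation}\label{eq:layer}
(j+1,a)\text{ sees some }(j,b)\text{ with }b\le c\iff a\le\Dia c.
\end{equation}
In particular, for $j\ge1$, the point $(j,a)$ is a dead end iff $a\le\Box0$.

\begin{lemma}\label{lem:dead}
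Each layer contains at most $2^k$ dead ends.
\end{lemma}

\begin{proof}
This is clear for layer $0$. Since $\Dia c\land\Box0=0$ for all $c$, induction on $j$ gives $\{c\land\Box0:c\in A_j\}=\{c\land\Box0:c\in A_0\}$. This Boolean algebra is a homomorphic image of $A_0$, so it has at most $2^k$ atoms. For $j\ge1$, its atoms are the atoms of $A_j$ below $\Box0$.
\end{proof}

\subsection{The Stitching Construction: intuition}

The layers alone lose much of $\A$, because a valuation can treat different layers differently.

\begin{example}
Let $\A$ be the algebra of one reflexive point. Every layer is a single point, and layers $0,\dots,n$ form a path. Paths refute $p\leftrightarrow\Dia p$, which is valid in $\A$. Now add a point $g$ that sees the points in layers $n$ and $n-1$, and consider only valuations under which the formulas of interest do not distinguish the two successors of $g$. For such a formula $\alpha$, the point in layer $n$ satisfies $\Dia\alpha$ iff it satisfies $\alpha$. It therefore behaves as a reflexive point.
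\end{example}

In general, we need one such stitch for each atom of $A_n$, and an axiom that tightens all stitches at once. The axiom must not constrain the layers themselves. So, we let it act only at a root that carries a mark, and Lemma~\ref{lem:dead} provides a mark that cannot occur in the layers. Finally, the added points must leave no trace in the resulting logic. For this, we build two versions of the frame, in which the root and the stitches satisfy opposite variable-free formulas.

\subsection{The Stitching Construction: formal definition}

Call a point \emph{marked} if a path of length $2$ leads from it to a point that sees at least $N$ dead ends. Put
\begin{align*}
\mu_N&=\Dia\Dia\bigwedge_{1\le l\le N}\Dia\Big(\Box\bot\land q_l\land\bigwedge_{l'\ne l}\lnot q_{l'}\Big),\\
\dif(p)&=\big(\Dia(\Box\bot\land p)\land\Dia(\Box\bot\land\lnot p)\big)\lor\big(\Dia(\Dia\top\land p)\land\Dia(\Dia\top\land\lnot p)\big),\\
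\beta_N&=\lnot\mu_N,\qquad\qquad\psi_N=\lnot\big(\mu_N\land\Dia\,\dif(p)\big).
\end{align*}
A substitution instance of $\mu_N$ can be true only at a marked point. A frame validates $\beta_N$ iff it has no marked point. It validates $\psi_N$ iff each successor of a marked point sees at most one dead end and at most one point that is not a dead end.

\begin{lemma}\label{lem:trees}
Each of $\K\oplus\beta_N$ and $\K\oplus\psi_N$ is the logic of its frames in $\PP$.
\end{lemma}

\begin{proof}
Both axioms are Sahlqvist, so both logics are Kripke complete. Suppose that a formula $\phi$ of modal depth $d$ is false at a point $x$ of a model based on a frame for one of them. We build a finite tree and a map $\pi$ from its nodes of depth $\le d$ to the model, sending the root to $x$.

For a node $t$ of depth $<d$, choose a finite set of successors of $\pi(t)$ that contains a witness for each subformula $\Dia\alpha$ of $\phi$ true at $\pi(t)$ and is non-empty unless $\pi(t)$ is a dead end. Give $t$ one child for each chosen point. Give a node $t$ of depth $d$ a single childless child if $\pi(t)$ is not a dead end, and no child otherwise. Under the valuation pulled back along $\pi$, the root refutes $\phi$.

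The map $\pi$ preserves edges, preserves and reflects being a dead end, and is injective on the children of each node of depth $<d$. Nodes of depth $\ge d$ have at most one child. Hence $\pi$ sends marked nodes to marked points, and the tree inherits the relevant frame condition.
\end{proof}

\begin{definition}
Let $n\ge2$. For an atom $a$ of $A_n$, let $a^-$ be the atom of $A_{n-1}$ above $a$. To layers $0,\dots,n$, add points $r,u,v,d_1,\dots,d_N$ and a \emph{stitch} $g_a$ for each atom $a$ of $A_n$, with the edges
\[r\to u\to v\to d_l,\qquad r\to g_a,\qquad g_a\to(n,a),\qquad g_a\to(n-1,a^-).\]
Let $S^0_n$ be the subframe generated by $r$. The frame $S^1_n$ is obtained from $S^0_n$ by adding the edge $r\to d_1$ and, for each $a$, the edge $g_a\to v$ if $a\le\Box0$ and the edge $g_a\to d_1$ otherwise.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\node (r) at (0,0) {$r$};
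\node (g) at (-1.6,1) {$g_a$};
\node (a) at (-3.2,2) {$(n,a)$};
\node (b) at (-1.6,3) {$(n-1,a^-)$};
\node (u) at (1.6,1) {$u$};
\node (v) at (1.6,2) {$v$};
\node (d) at (0.8,3) {$d_1$};
\node at (1.6,3) {$\cdots$};
\node (e) at (2.4,3) {$d_N$};
\draw[->] (r)--(g); \draw[->] (g)--(a); \draw[->] (g)--(b);
\draw[->] (r)--(u); \draw[->] (u)--(v);
\draw[->] (v)--(d); \draw[->] (v)--(e);
\end{tikzpicture}
\caption{One stitch and the mark in $S^0_n$.}
\end{figure}

The frames $S^i_n$ belong to $\PP$ and contain all of layers $n$ and $n-1$. Put $\chi=\Dia\Box\bot\land\Dia\Dia\top$, $\lambda^0=\lnot\chi$, and $\lambda^1=\chi$. We record three properties of $S^i_n$.
\begin{enumerate}
\item[(S1)] The root $r$ is the only marked point. Indeed, by Lemma~\ref{lem:dead}, only $v$ sees $N$ dead ends, and $r$ is the only predecessor of the predecessors of $v$.
\item[(S2)] Under any valuation, $\Dia\,\dif(\alpha)$ is false at $r$ iff $\alpha$ has the same truth value at $(n,a)$ and $(n-1,a^-)$ for every atom $a$ of $A_n$. Indeed, since $\Box0\in A_{n-1}$, either both of these points are dead ends or neither is. The extra successor of $g_a$ in $S^1_n$ is of the other kind, and $u$ and $d_1$ have at most one successor.
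\item[(S3)] The root and the stitches satisfy $\lambda^i$, and $u,v,d_1,\dots,d_N$ satisfy $\Box^3\bot$.
\end{enumerate}

\begin{lemma}[Stitching Lemma]\label{lem:stitch}
For $i\in\{0,1\}$, let
\[\Lambda^i=\Log\{S^i_n:n\ge2\}\oplus\psi_N\qquad\text{and}\qquad M^i=(\K\oplus\beta_N)\Rightarrow\Lambda^i.\]
Let $U=\bigoplus\{\K/F:F\in\PP,\ F\not\models\Log\A\}$. Then
\[\Log\A=M^0\oplus M^1\oplus U.\]
\end{lemma}

The proof consists of three claims. In the first two, we rename variables so that $q_1,\dots,q_N$ do not occur in $\phi$.

\begin{claim}\label{cl:sound}
$M^i\subseteq\Log\A$.
\end{claim}

\begin{proof}
Let $\phi\in M^i$. Then $\Box^2\phi\lor\beta_N\in M^i\cap(\K\oplus\beta_N)\subseteq\Lambda^i$. By Proposition~\ref{prop:standard}(1), there are $m$ and finitely many instances $\psi^l$ of $\psi_N$ such that
\begin{equation}\label{eq:ded}
\bigwedge_l\Box^{\le m}\psi^l\to\Box^2\phi\lor\beta_N
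\end{equation}
is valid in every $S^i_n$. Let $\Theta$ be the set of subformulas of \eqref{eq:ded}.

Let $V$ be a valuation on $\A$. We show that $V(\phi)=1$, and may assume that $V(q_1)=\dots=V(q_N)=0$. Choose $J\ge1$ with $V(\alpha)\in A_J$ for all $\alpha\in\Theta$. On $S^i_n$, make a variable $p$ true at $(j,a)$ iff $a\le V(p)$. On the remaining points, make each $q_l$ true just at $d_l$, and all other variables false. Induction on $\alpha\in\Theta$, using \eqref{eq:layer}, gives
\[(j,a)\models\alpha\iff a\le V(\alpha)\]
whenever $j$ is at least $J$ plus the modal depth of $\alpha$. Choose $n$ so large that this applies to all $\alpha\in\Theta$ for $j=n-1$ and $j=n$.

As $V(\alpha)\in A_{n-1}$, each $\alpha\in\Theta$ has the same truth value at $(n,a)$ and $(n-1,a^-)$. So each $\psi^l$ is true at $r$ by (S2), and at every other point by (S1). Since $\mu_N$ is true at $r$, formula \eqref{eq:ded} yields $r\models\Box^2\phi$. Thus $\phi$ is true throughout layer $n$, and $V(\phi)=1$.
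\end{proof}

\begin{claim}\label{cl:complete}
If $\phi\in\Log\A$, then $\phi\lor\lambda^i\lor\Box^3\bot\in M^i$.
\end{claim}

\begin{proof}
Write $\theta$ for this formula. By Proposition~\ref{prop:standard}(2), we must show that $\Box^m\theta\lor\Box^l\beta_N\in\Lambda^i$ for all $m$ and $l$. Let $\Theta$ be the set of subformulas of $\Box^{\le m}\phi$, and let $\psi_N(\alpha)$ be the result of substituting $\alpha$ for $p$ in $\psi_N$. It is enough to show that
\[\bigwedge_{\alpha\in\Theta}\psi_N(\alpha)\to\Box^m\theta\lor\Box^l\beta_N\]
is valid in every $S^i_n$.

Suppose that, under some valuation, the antecedent is true and $\Box^l\beta_N$ is false at a point $x$. By (S1), we have $x=r$ and $r\models\mu_N$. Hence $\Dia\,\dif(\alpha)$ is false at $r$ for all $\alpha\in\Theta$. For $j\in\{n-1,n\}$, let $|\alpha|_j$ be the join of the atoms $a$ of $A_j$ such that $(j,a)\models\alpha$. By (S2), $|\alpha|_n=|\alpha|_{n-1}$ for all $\alpha\in\Theta$. Together with \eqref{eq:layer}, this gives
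\[|\Dia\alpha|_n=\Dia|\alpha|_{n-1}=\Dia|\alpha|_n.\]
The map $|\cdot|_n$ also respects the Boolean connectives. So, on $\Theta$, it agrees with the valuation on $\A$ given by $V(p)=|p|_n$.

Since $\Box^{\le m}\phi$ is valid in $\A$, it is therefore true throughout layers $n$ and $n-1$. Every path from $r$ into the layers enters through one of these two. Hence $\phi$ is true at each point of the layers that is reached from $r$ in $m$ steps. All points outside the layers satisfy $\lambda^i\lor\Box^3\bot$ by (S3). Thus $r\models\Box^m\theta$.
\end{proof}

\begin{claim}\label{cl:low}
$U\subseteq\Log\A$, and $\Box^3\bot\to\phi\in U$ for every $\phi\in\Log\A$.
\end{claim}

\begin{proof}
If $F\not\models\Log\A$, then $\Log\A\not\subseteq\Log F$, so $\K/F\subseteq\Log\A$. This proves the inclusion. Suppose that $\phi\in\Log\A$ and $\Box^3\bot\to\phi\notin U$. By Theorem~\ref{thm:blok}(2), $\Box^3\bot\land\lnot\phi$ is satisfiable at the root of a finite rooted frame $F$ for $U$. Then $F\in\PP$ and $F\not\models\Log\A$. So $\K/F\subseteq U\subseteq\Log F$, which is impossible.
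\end{proof}

By Claims~\ref{cl:sound} and~\ref{cl:low}, $M^0\oplus M^1\oplus U\subseteq\Log\A$. Conversely, let $\phi\in\Log\A$. Since $\lambda^0$ is the negation of $\lambda^1$, Claim~\ref{cl:complete} gives $\phi\lor\Box^3\bot\in M^0\oplus M^1$. By Claim~\ref{cl:low}, $\phi\in M^0\oplus M^1\oplus U$. This proves Lemma~\ref{lem:stitch}.

\section{The ordering of finite cycle-free frames}\label{sec:order}

To use the Stitching Lemma inside the lattice, we need to identify individual members of $\PP$. This section supplies the combinatorial part of that task.

\begin{theorem}\label{thm:Prigid}
The only automorphism of $(\PP,\le)$ is the identity.
\end{theorem}

We fix an automorphism $\sigma$ of $\PP$ and show, in turn, that it preserves signatures, reachability, and edges.

\subsection{Signatures and height}

For a point $x$ of $F\in\PP$, define its \emph{signature} recursively by $s(x)=\{s(y):xRy\}$. This is the Mostowski collapse, and it is the variable-free form of the signatures in \cite{Takahashi}. Signatures are hereditarily finite sets, and they are preserved by p-morphisms and by passing to generated subframes. The \emph{rank} $\rk(x)$ is the number of edges in a longest path from $x$. It equals the set-theoretic rank of $s(x)$. The signature $s(F)$ and rank $\rk(F)$ of a frame are those of its root. Distinct points with the same signature do not reach each other.

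For a hereditarily finite set $a$, let $T(a)$ be the least transitive set having $a$ as an element, and let $E_a=(T(a),\ni)$. If $s(F)=a$, then $s$ is a p-morphism from $F$ onto $E_a$. The \emph{excess} of $F$ is
\[e(F)=|F|-|T(a)|=\sum_{c\in T(a)}\big(|s^{-1}(c)|-1\big).\]
The frames of excess $0$ are the frames $E_a$, and we call them \emph{extensional}. The \emph{height} of $F$ is $h(F)=\rk(F)+e(F)$. Two distinct points are \emph{twins} if they have the same successors. Identifying two twins is a p-morphism.

\begin{lemma}\label{lem:height}
Let $F,G\in\PP$.
\begin{enumerate}
\item If $G\le F$, then $s(G)\in T(s(F))$ and $e(G)\le e(F)$. If moreover $s(G)=s(F)$, then $G$ is a p-morphic image of $F$.
\item If $G\le F$ and $e(G)=e(F)$, then $G\cong F_x$ for some $x$, and each signature of $F$ outside $T(s(G))$ occurs exactly once in $F$.
\item $h(F)$ is the largest size of a chain of elements strictly below $F$. There are finitely many frames of each height.
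\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ is a p-morphic image of $F_x$, then $s(G)=s(x)$ and $e(G)\le e(F_x)\le e(F)$. The first inequality is an equality only if $G\cong F_x$. The second is an equality only if every signature outside $T(s(x))$ occurs at most once in $F$. Also, $s(x)=s(F)$ only if $x$ is the root. This gives (1) and (2), and shows that $G<F$ implies $h(G)<h(F)$.

Suppose that $h(F)>0$. If $e(F)=0$, some successor of the root generates a frame of height $h(F)-1$. Otherwise, take two distinct points with the same signature and of least possible rank. They are twins, and identifying them lowers the height by $1$. This proves the first part of (3). The second holds because the height bounds the size.
\end{proof}

In particular, $\sigma$ preserves height.

\subsection{Recovering signatures}

\begin{lemma}\label{lem:sig}
For every $F\in\PP$, the frames $F$ and $\sigma(F)$ have the same signature, excess, and size.
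\end{lemma}

\begin{proof}
We first show that $\sigma$ permutes the extensional frames. Let $w_n$ be the number of sets of rank $n$. This sequence is non-decreasing, $w_2=2$, and $w_{n+1}\ge2^{w_n}-1$. For $F$ of height $n\ge2$, let $\ell(F)$ be the number of frames of height $n-1$ below $F$.

If $F=E_a$, then $\ell(F)$ is the number of members of $a$ of rank $n-1$. Its largest value is $w_{n-1}$. Suppose instead that $e=e(F)\ge1$. A frame counted by $\ell(F)$ either arises by identifying one pair of points with the same signature, or is $F_x$ for a point $x$ of rank $n-e-1$. There are at most $\binom{e+1}{2}\le n^2$ such pairs and at most $w_{n-2}+n$ such points. For large $n$, this gives $\ell(F)<w_{n-1}$. So, for large $n$, the frames of height $n$ that maximize $\ell$ are the frames $E_a$ of rank $n$ such that $a$ contains every set of rank $n-1$. These lie above all extensional frames of smaller rank, and only extensional frames lie below them. This describes the extensional frames in terms of the order.

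Write $\sigma(E_a)=E_{a'}$. The map $a\mapsto a'$ is a bijection that preserves rank. Since $E_{s(F)}$ is the greatest extensional frame below $F$, we have $s(\sigma(F))=s(F)'$. Hence $\sigma$ preserves rank, and therefore also excess. It remains to prove $a'=a$.

For $c\ne\emp$, we claim that $c\in a$ iff there are frames $F$ and $G$ with $s(F)=a$ and $s(G)=c$ such that $G$ is maximal among the frames below $F$ of rank less than $\rk(F)$. Any such maximal frame is generated by a successor of the root of $F$, so the condition implies $c\in a$. Conversely, let $c\in a$. Obtain $G$ from $E_c$ by adding a twin of the dead end with the same predecessors. Let $F$ consist of a new root seeing the roots of disjoint copies of $G$ and of the frames $E_d$ for $d\in a\setminus\{c\}$. As $G$ is not extensional, it is below no $E_d$, so it is maximal as required.

Thus $c\in a$ iff $c'\in a'$, whenever $c\ne\emp$. Arguing by induction on rank, we obtain $a\setminus\{\emp\}=a'\setminus\{\emp\}$. If $a\ne a'$, then these two sets are $d$ and $d\cup\{\emp\}$ for some $d$ with $\emp\notin d$, and $d\ne\emp$ because they have the same rank.

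To exclude this, we count the frames of excess $1$ and a given signature $b$. In such a frame, exactly one signature $c\in T(b)\setminus\{b\}$ occurs twice. Let $m_c$ be the number of elements of $T(b)$ that contain $c$. Each of the corresponding points sees the first copy of $c$, the second, or both, and each copy must be seen. Up to exchanging the copies, there are $(3^{m_c}-1)/2$ possibilities. So the number of these frames is $\sum_c(3^{m_c}-1)/2$. Passing from $b=d$ to $b=d\cup\{\emp\}$ leaves the range of $c$ unchanged, increases $m_\emp$ by $1$, and changes no other $m_c$. So the two numbers differ. But $\sigma$ maps the frames of excess $1$ and signature $a$ bijectively onto those of excess $1$ and signature $a'$, a contradiction.
\end{proof}

\subsection{Recovering the relation}

Signatures do not distinguish all points of a frame, so we attach labels to them. Let $F\in\PP$ have points $x_1,\dots,x_n$, with root $x_1$, and fix $k>\rk(F)$. The frame $F^\sharp\in\PP$ consists of $F$ and the following new points:
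\begin{itemize}
\item a path $t_{k+n}\to\dots\to t_1\to t_0$, whose first point we also call $t$;
\item a point $b$ that sees $x_1$ and $t_k$;
\item for $1\le i\le n$, a \emph{label} $m_i$ that sees $x_i$ and $t_{k+i}$;
\item for $I\subseteq\{1,\dots,n\}$, a point $o_I$ that sees $t$ and the labels $m_i$ with $i\in I$;
\item a root that sees $b$ and all the points $o_I$.
\end{itemize}
The points $t_{k+1},\dots,t_{k+n}$, $m_i$, $o_I$, and the root have pairwise distinct signatures, none of which occurs in $\up b$. Hence $e(F^\sharp)=e(F^\sharp_b)$. Moreover, $F$ is the greatest frame of signature $s(F)$ below $F^\sharp$. Indeed, any point other than $x_1$ with this signature lies on the path and generates $E_{s(F)}$.

\begin{lemma}\label{lem:reach}
For every $F\in\PP$, there is a bijection from $F$ onto $\sigma(F)$ that preserves signatures and preserves and reflects reachability.
\end{lemma}

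\begin{proof}
Let $G=\sigma(F^\sharp)$. By Lemma~\ref{lem:sig}, $\sigma(F^\sharp_b)\le G$ has the same excess as $G$. By Lemma~\ref{lem:height}(2), the signatures of $t_{k+1},\dots,t_{k+n}$, $m_i$, and $o_I$ occur exactly once in $G$. We use the same names for the corresponding points of $G$. Each such point $w$ generates the greatest frame of signature $s(w)$ below $F^\sharp$, and likewise below $G$. So $G_w\cong\sigma(F^\sharp_w)$, and $\up w$ has the same size in both frames.

In $G$, the point $o_I$ sees exactly $t$ and the $m_i$ with $i\in I$. The point $m_i$ sees exactly $t_{k+i}$ and a non-empty set $Y_i$ of points of signature $s(x_i)$. Let $Z=\up t$, computed in $G$. It contains $t_{k+1},\dots,t_{k+n}$. Let $D_I$ be the set of points outside $Z$ that are reached from $\bigcup_{i\in I}Y_i$. Then $\up o_I$ is the disjoint union of $\{o_I\}$, $\{m_i:i\in I\}$, $Z$, and $D_I$. Comparing sizes with $F^\sharp$, we get
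\begin{equation}\label{eq:count}
|D_I|=\Big|\bigcup_{i\in I}\up x_i\Big|.
\end{equation}

Fix $i$. Since $D_{\{i\}}\ne\emp$, we have $Y_i\not\subseteq Z$. Let $I=\{j:\rk(x_j)<\rk(x_i)\}$. By \eqref{eq:count}, $D_{I\cup\{i\}}\setminus D_I$ has exactly one element. It includes $Y_i\setminus Z$, because all points of $D_I$ have rank less than $\rk(x_i)$. So $Y_i\setminus Z$ is a singleton $\{y_i\}$. By \eqref{eq:count} again,
\[y_j\in\up y_i\iff D_{\{i,j\}}=D_{\{i\}}\iff x_j\in\up x_i.\]
In particular, the points $y_1,\dots,y_n$ are distinct and lie in $G_{y_1}$.

Finally, $\sigma(F)$ is the greatest frame of signature $s(F)$ below $G$. So $G_{y_1}$ is a p-morphic image of $\sigma(F)$, which has $n$ points. Hence $G_{y_1}\cong\sigma(F)$, and $x_i\mapsto y_i$ is the required bijection.
\end{proof}

An edge from $x_i$ to $x_j$ may be hidden by a longer path. We detect it by adding a twin of $x_j$. Call $G\in\PP$ a \emph{variant} of $F^\sharp$ if it has the same points, signatures, and reachability relation as $F^\sharp$.

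\begin{lemma}\label{lem:edge}
Let $G$ be a variant of $F^\sharp$, and let $x_j\in\up x_i$ with $j\ne i$. Then $x_i$ sees $x_j$ in $G$ iff there is $G'\in\PP$ with $G\le G'$, $s(G')=s(G)$, and $|G'|=|G|+1$ that has the following properties.
\begin{enumerate}
\item The signatures of $t,m_1,\dots,m_n$ occur exactly once in $G'$. We use the same names for the corresponding points of $G'$.
\item Some point $u$ of $G'$ with $s(u)=s(x_j)$ is not reached by $t$, and is reached by $m_l$ exactly when $l=j$ or $x_i\in\up x_l$ in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x_i$ sees $x_j$ in $G$. The label $m_j$ also sees $x_j$, because it reaches $x_j$ and no point lies strictly between them. Obtain $G'$ by adding a twin $u$ of $x_j$ that is seen by $x_i$ and $m_j$ only. Identifying $u$ with $x_j$ gives back $G$, and (1) and (2) hold.

Conversely, let $G'$ and $u$ be as stated, and let $\pi$ be a p-morphism from $G'$ onto $G$. Exactly one point of $G$ has two preimages. By (2), $m_i$ reaches $u$. Let $v\to u$ be the last edge of a path from $m_i$ to $u$. We have $v\ne m_i$, since $s(u)\notin s(m_i)$. Observe that
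\begin{equation}\label{eq:lift}
\text{if $\pi(w)$ reaches $\pi(v)$, then $w$ reaches $u$.}
\end{equation}
Indeed, $w$ then reaches a preimage of $\pi(v)$ and a preimage of $\pi(u)$, and at least one of these two distinct points has only one preimage.

Now $\pi(v)\in\up m_i\setminus\{m_i\}\subseteq\up x_i\cup\up t$. As $t$ does not reach $u$, \eqref{eq:lift} shows that $\pi(v)\notin\up t$. So $\pi(v)=x_l$ for some $x_l\in\up x_i$, and $\pi(u)$ is a point of $F$. It is reached by $m_j$ and has the signature of $x_j$, so $\pi(u)=x_j$. Thus $x_l$ sees $x_j$ in $G$, and $l\ne j$. By \eqref{eq:lift}, $m_l$ reaches $u$ in $G'$, so $x_i\in\up x_l$ by (2). Therefore $l=i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Prigid}]
Let $F\in\PP$. By Lemma~\ref{lem:reach}, applied to $F^\sharp$, we may regard $G=\sigma(F^\sharp)$ as a variant of $F^\sharp$. Then $G_{x_1}$ is the greatest frame of signature $s(F)$ below $G$, for the same reason as in $F^\sharp$. So $G_{x_1}\cong\sigma(F)$.

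Conditions (1) and (2) of Lemma~\ref{lem:edge} concern only signatures and reachability in $G'$. By Lemmas~\ref{lem:sig} and~\ref{lem:reach}, a frame $G'$ is therefore a witness for an edge from $x_i$ to $x_j$ in $F^\sharp$ iff $\sigma(G')$ is a witness for the same edge in $G$. Hence $F^\sharp$ and $G$ have the same edges among $x_1,\dots,x_n$, that is, $\sigma(F)\cong F$.
\end{proof}

\section{Definability via the Stitching Construction}\label{sec:def}

We now interpret second-order arithmetic in the lattice, and use the Stitching Lemma to match each logic with its set of theorems.

\subsection{Arithmetic in the lattice}

The first step is to quantify over finite relations on $\PP$. We use cycles as indices, since they have no cycle-free p-morphic images.

\begin{lemma}\label{lem:finite}
For each $d\ge1$, there is a lattice formula that, as its parameters range over $\NExt\K$, defines exactly the finite $d$-ary relations on $\PP$.
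\end{lemma}

\begin{proof}
Say that logics $L$ and $T$ \emph{select} $F$ if $F$ is the greatest element of $\PP$ such that $L\subseteq M\subseteq T\cap\Log F$ for some irreducible logic $M$. The parameters are logics $I,L_1,\dots,L_d,B$. They define the set of tuples $(F_1,\dots,F_d)$ such that:
\begin{enumerate}
\item $B$ represents a frame in $\PP$ that lies above $F_1,\dots,F_d$;
\item for some $T$ minimal among the irreducible logics containing $I$, the logics $L_j$ and $T$ select $F_j$ for every $j$.
\end{enumerate}
This is a first-order condition, and the relation is finite by (1).

For a prime $p$, let $C_p$ be the directed cycle of length $p$. For $F\in\PP$, let $F*p$ consist of disjoint copies of $F$ and $C_p$ and a new root that sees the root of $F$ and one point of $C_p$. Every p-morphic image of the whole of $F*p$ contains both a dead end and a cycle. So, by Proposition~\ref{prop:standard}(3), for $G\in\PP$ and $q$ prime,
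\[\Log(F*p)\subseteq\Log G\iff G\le F,\qquad\Log(F*p)\subseteq\Log C_q\iff q=p.\]

Given a finite relation $\{(F^l_1,\dots,F^l_d):l<m\}$, choose distinct primes $p_l$ and put
\[I=\bigcap_{l<m}\Log C_{p_l},\qquad L_j=\bigcap_{l<m}\Log(F^l_j*p_l).\]
Let $B$ represent an upper bound of all the $F^l_j$. The minimal irreducible logics containing $I$ are the logics $\Log C_{p_l}$. An irreducible logic $M$ with $L_j\subseteq M\subseteq\Log C_{p_l}$ contains one of the terms of $L_j$, necessarily $\Log(F^l_j*p_l)$. That term is itself such an $M$. Hence $L_j$ and $\Log C_{p_l}$ select $F^l_j$, and the parameters define the given relation.
\end{proof}

Fix a computable enumeration $F_0,F_1,\dots$ of $\PP$ without repetitions.

\begin{lemma}\label{lem:arith}
The operations $(F_m,F_n)\mapsto F_{m+n}$ and $(F_m,F_n)\mapsto F_{mn}$ are definable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, we may quantify over finite relations on $\PP$. Temporarily represent a number $n$ by any frame of height $n$. By Lemma~\ref{lem:height}(3), heights are sizes of finite chains. So equality, addition, and multiplication of heights can be expressed using finite bijections. This gives a copy of $(\omega,+,\cdot)$, on which every arithmetical relation is definable. Finite maps from $\PP$ to this copy are represented by finite binary relations on $\PP$.

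Let $\PP_m$ be the finite downset of frames of height at most $m$. Let $Q_m=\{i:F_i\in\PP_m\}$, where $i$ is below $j$ iff $F_i\le F_j$. The posets $Q_m$ are arithmetical, uniformly in $m$. Hence the following relation between $F\in\PP$ and a number $n$ is definable:
\begin{quote}
for every $m\ge h(F)$, there is an order isomorphism $\PP_m\to Q_m$ that sends $F$ to $n$.
\end{quote}
It holds if $F=F_n$. Conversely, if it holds, then each $\PP_m$ with $m\ge h(F)$ has an automorphism sending $F$ to $F_n$. Automorphisms of $\PP_{m+1}$ preserve height, so they restrict to automorphisms of $\PP_m$. By K\H{o}nig's Lemma, some automorphism of $\PP$ sends $F$ to $F_n$, and $F=F_n$ by Theorem~\ref{thm:Prigid}. So the map $n\mapsto F_n$ is definable, and it transfers addition and multiplication to $\PP$.
\end{proof}

From now on, the number $n$ is represented by $F_n$. To represent sets, let $z_0=\emp$ and $z_{n+1}=\{z_n\}$, and put $G_n=E_{\{\emp,z_{n+1}\}}$. The frames $G_n$ form an antichain in $\PP$, since the only frames strictly below $G_n$ are paths. We say that a logic $C$ \emph{codes} the set
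\[X(C)=\{n:C\subseteq\Log G_n\}.\]

\begin{lemma}\label{lem:sets}
The relation $n\in X(C)$ is definable, and every subset of $\omega$ is coded by a logic. Consequently, every analytical relation between numbers and coded sets is definable.
\end{lemma}

\begin{proof}
The map $n\mapsto G_n$ is computable, so it is definable by Lemma~\ref{lem:arith}. Given $X\subseteq\omega$, let $C=\bigcap_{n\in X}\Log G_n$. Then $X\subseteq X(C)$. If $m\notin X$, then $\K/G_m\subseteq\Log G_n$ for all $n\in X$. So $\K/G_m\subseteq C$, and $m\notin X(C)$. For the last statement, replace number quantifiers by quantifiers over $\PP$, and set quantifiers by quantifiers over codes.
\end{proof}

\subsection{The general scheme}

So far, the lattice contains a copy of second-order arithmetic, and thus a copy of itself. The next theorem says that the lattice can define the isomorphism between itself and that copy. Together with Lemma~\ref{lem:sets}, it shows that $\NExt\K$ and second-order arithmetic are bi-interpretable without parameters.

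\begin{theorem}\label{thm:scheme}
The relation ``$X(C)$ is the set of theorems of $L$'' between logics $C$ and $L$ is definable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sets}, we can express that $X=X(C)$ is the set of theorems of some logic $L_X$. It remains to define $L_X$, as an element of the lattice, from $C$. For $k\ge1$, let $\A^k$ be the algebra of formulas in $k$ variables modulo equivalence in $L_X$. Then $L_X=\bigcap_k\Log\A^k$. Apply the Stitching Construction to $\A^k$, with $N=2^k+2$.

The following subsets of $\PP$ are arithmetical in $X$, uniformly in $k$:
\begin{enumerate}
\item $\{S^i_n:n\ge2\}$ for $i=0,1$, since the finite algebras $A_j$, their atoms, and the edges between the layers can be computed from $X$;
\item the sets of frames validating $\beta_N$ and $\psi_N$, since validity in a finite frame is decidable;
\item $\{F:F\not\models\Log\A^k\}$, since a formula belongs to $\Log\A^k$ iff all its substitution instances in the $k$ variables belong to $X$.
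\end{enumerate}
By Lemma~\ref{lem:sets}, these sets are uniformly definable from $C$ and $k$. The meets of the logics of the frames in (1) are the logics $\Log\{S^i_n:n\ge2\}$. By Lemma~\ref{lem:trees}, the corresponding meets for (2) are $\K\oplus\beta_N$ and $\K\oplus\psi_N$. The join of the logics $\K/F$ over (3) is $U$. Lemma~\ref{lem:stitch} obtains $\Log\A^k$ from these five logics by $\oplus$ and $\Rightarrow$. So $\Log\A^k$ is a definable function of $C$ and $k$. Taking the meet over $k$ defines $L_X$ from $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A lattice formula translates into second-order arithmetic by restricting set quantifiers to logics. Conversely, let $\rho$ be an analytical relation on logics. Then $\rho(L_1,\dots,L_d)$ holds iff there are logics $C_1,\dots,C_d$ such that each $X(C_j)$ is the set of theorems of $L_j$ and $\rho(X(C_1),\dots,X(C_d))$ holds. This is definable by Lemma~\ref{lem:sets} and Theorem~\ref{thm:scheme}.
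\end{proof}

Both translations are effective.

\subsection{Definable and undefinable properties}

\begin{corollary}\label{cor:logics}
A logic is definable iff its set of theorems is analytical. In particular, every recursively axiomatizable logic is definable, and $\NExt\K$ has no non-trivial automorphism.
\end{corollary}

\begin{proof}
A set $X\subseteq\omega$ is analytical iff $\{X\}$ is, so Theorem~\ref{thm:main} gives the equivalence. An automorphism therefore fixes every finitely axiomatizable logic, and every logic is a join of such logics.
\end{proof}

\begin{corollary}\label{cor:classes}
Each of the following properties of logics is definable: finite axiomatizability, decidability, tabularity, local tabularity, the fmp, Craig interpolation, Halld\'en completeness, and structural completeness. So is the relation of having the same finite frames.
\end{corollary}

\begin{proof}
Their usual definitions quantify only over finite objects, such as formulas, substitutions, derivations, programs, and finite frames. So they are arithmetical.
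\end{proof}

\begin{corollary}
The first-order theory of $\NExt\K$ is recursively isomorphic to the theory of second-order arithmetic.
\end{corollary}

\begin{proof}
The two translations reduce each theory to the other, and can be made injective by padding. Now apply Myhill's isomorphism theorem.
\end{proof}

Theorem~\ref{thm:main} also limits what the lattice can express. Thomason \cite{Thomason} proved that there are a modal formula $\delta$ and a computable map $\tau$ with the following property: a sentence $\alpha$ of monadic second-order logic with one binary predicate is valid iff every Kripke frame validating $\delta$ validates the modal formula $\tau(\alpha)$.

\begin{corollary}
The class of Kripke complete logics is not definable.
\end{corollary}

\begin{proof}
The logic of the Kripke frames validating $\delta$ is the least Kripke complete logic containing $\delta$. If the class were definable, this logic would have an analytical set of theorems. Then the set of valid sentences $\alpha$ would be analytical too. But one such sentence characterizes the hereditarily finite sets with membership up to isomorphism, so the theory of second-order arithmetic is many-one reducible to this set. This contradicts Tarski's theorem on the undefinability of truth.
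\end{proof}

\section{Conclusions and future work}\label{sec:concl}

We have shown that the inclusion order on normal modal logics has exactly the expressive power of second-order arithmetic. The splittings provide the arithmetic, and the Stitching Lemma connects it with every logic. The formulas obtained in this way are long, and we have not tried to bound their quantifier complexity. It would be interesting to know how many quantifier alternations are needed to define the fmp or the logic $\mathsf{K4}$.

Our results concern definability in the whole of $\NExt\K$. The conclusion fails in some lattices $\NExt L$: for example, $\NExt\mathsf{S4.3}$ has a non-trivial automorphism \cite{Kracht}, although all its members are finitely axiomatizable. We do not know whether Theorem~\ref{thm:main} holds for $\NExt\mathsf{K4}$, $\NExt\mathsf{S4}$, or the lattice of superintuitionistic logics. The layers of Section~\ref{sec:stitch} are not transitive, and the last two lattices offer no non-trivial variable-free formulas with which to separate the two versions of a stitched frame. These cases would therefore need a different construction.

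\begin{thebibliography}{99}
\bibitem{BRV} P.~Blackburn, M.~de Rijke, and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.
\bibitem{Blok78} W.~J. Blok. On the degree of incompleteness in modal logics and the covering relation in the lattice of modal logics. Report 78-07, Department of Mathematics, University of Amsterdam, 1978.
\bibitem{Blok80} W.~J. Blok. The lattice of modal logics: an algebraic investigation. \emph{Journal of Symbolic Logic} 45 (1980), 221--236.
\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford Logic Guides 35. Clarendon Press, 1997.
\bibitem{Fine} K.~Fine. Normal forms in modal logic. \emph{Notre Dame Journal of Formal Logic} 16 (1975), 229--237.
\bibitem{Jezek} J.~Je\v{z}ek. The lattice of equational theories, Parts I--IV. \emph{Czechoslovak Mathematical Journal} 31 (1981), 32 (1982), and 36 (1986).
\bibitem{JM93} J.~Je\v{z}ek and R.~McKenzie. Definability in the lattice of equational theories of semigroups. \emph{Semigroup Forum} 46 (1993), 199--245.
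\bibitem{JM10} J.~Je\v{z}ek and R.~McKenzie. Definability in substructure orderings, II: finite ordered sets. \emph{Order} 27 (2010), 115--145.
\bibitem{Jonsson} B.~J\'onsson. Algebras whose congruence lattices are distributive. \emph{Mathematica Scandinavica} 21 (1967), 110--121.
\bibitem{Kracht} M.~Kracht. Lattices of modal logics and their groups of automorphisms. \emph{Annals of Pure and Applied Logic} 100 (1999), 99--139.
\bibitem{McKenzie} R.~McKenzie. Definability in lattices of equational theories. \emph{Annals of Mathematical Logic} 3 (1971), 197--237.
\bibitem{SW} T.~A. Slaman and W.~H. Woodin. Definability in the Turing degrees. \emph{Illinois Journal of Mathematics} 30 (1986), 320--334.
\bibitem{Soncodi} A.~Soncodi. Automorphisms of the lattice of classical modal logics. arXiv:2103.12709.
\bibitem{Takahashi} T.~Takahashi. Chopping more finely: finite countermodels in modal logic via the Subdivision Construction. arXiv preprint, 2025.
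\bibitem{Tarski} A.~Tarski. Equational logic and equational theories of algebras. In \emph{Contributions to Mathematical Logic}, North-Holland, 1968, 275--288.
\bibitem{Thomason} S.~K. Thomason. Reduction of second-order logic to modal logic. \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 21 (1975), 107--114.
\bibitem{Wolter} F.~Wolter. Lattices of subframe logics: a survey. \emph{RIMS K\^oky\^uroku} 927, 1995.
\end{thebibliography}

\end{document}
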